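\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\ld}{\underline{\mathcal{D}}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Conf}{\mathfrak{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\As}[1]{\textbf{(#1)}}
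\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textsf{Dynamical Universality for Log-Gases without Cut-Off}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that static universality implies dynamical universality for log-gases on the line, on the half-line, and in the plane, at every inverse temperature $\beta>0$. If the microscopically rescaled $N$-particle random point fields converge weakly to a field $\mu$ with infinitely many points, then the full $N$-particle reversible diffusions converge in path space to the canonical $\mu$-reversible diffusion. Kawamoto and Osada obtained convergence for systems cut off outside a window, assuming locally uniform convergence of densities and the identity of the upper and lower Dirichlet forms of $\mu$. For log-gases we remove the window, require only weak convergence, and prove the identity of the two forms. An example shows that the window cannot be removed under their abstract hypotheses alone.
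\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{s:1}

The local eigenvalue statistics of large random matrices are described by a few random point fields, among them the sine, Airy, Bessel, and Ginibre fields. The eigenvalue distributions are also equilibrium states of natural stochastic dynamics. This paper asks whether convergence of the equilibrium states is enough to make the dynamics converge.

We begin with the bulk of a $\beta$-ensemble with potential $V$. Let $\theta$ be a point at which the equilibrium density $\varrho$ is positive. On the scale of the particle spacing, the labeled density is proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\prod_{i}\exp\Big\{-NV\Big(\theta+\frac{x_i}{N\varrho}\Big)\Big\}.
\]
It is reversible for the stochastic differential equation (SDE)
\begin{equation}\label{:11}
dX^{N,i}=dW^i+\frac\beta2\sum_{j\ne i}\frac{dt}{X^{N,i}-X^{N,j}}
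-\frac1{2\varrho}V'\Big(\theta+\frac{X^{N,i}}{N\varrho}\Big)dt ,
\end{equation}
where the $W^i$ are independent Brownian motions. The expected limit is the infinite Dyson model
\begin{equation}\label{:12}
dX^i=dW^i+\frac\beta2\lim_{R\to\infty}\sum_{j\ne i,\ |X^i-X^j|<R}\frac{dt}{X^i-X^j}.
\end{equation}
The last drift in \eqref{:11} tends to $-V'(\theta)/(2\varrho)$. It is absent from \eqref{:12} because particles at macroscopic distance cancel it. For planar ensembles, the term to be cancelled is of order $\sqrt N$. The difficulty therefore lies with the distant particles.

Kawamoto and Osada \cite[Theorems 3.1, 3.3, 3.5, 3.8]{KO} gave a general convergence theorem. Apart from regularity, capacity, and non-collision conditions, it has two hypotheses.
\begin{itemize}
\item[(I)] The local densities or correlation functions of the $N$-particle fields $\mu^N$ converge locally uniformly to those of $\mu$.
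\item[(II)] The upper and lower Dirichlet forms of $\mu$ coincide. This is condition \As{A2} of \cite{KO}. It is checked through uniqueness for an infinite-dimensional SDE (ISDE) \cite{KOT}.
\end{itemize}
The conclusion is that, for suitable radii $r_N\to\infty$, certain \emph{cut-off} dynamics converge. In these dynamics the particles outside $\{|x|<r_N\}$ are averaged out, and the remaining ones are reflected at the boundary. Thus the theorem does not concern \eqref{:11} itself. The sufficient condition for $r_N=\infty$ in \cite[Remark 3.1]{KO} never holds when $\mu^N$ has $N$ particles and $\mu$ has infinitely many.

For log-gases we improve this theorem in three ways.
\begin{itemize}
\item There is no window: the original $N$-particle dynamics converge (Theorems \ref{t:1} and \ref{t:3}).
\item Hypothesis (I) is replaced by weak convergence. We assume nothing about $\mu$ except that it has infinitely many points.
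\item Hypothesis (II) becomes a conclusion, for every $\beta>0$ (Theorem \ref{t:2}).
\end{itemize}
Some structural assumption is unavoidable. Proposition \ref{p:4} shows that the abstract theorem of \cite{KO} is false with $r_N=\infty$.

Convergence without a window was known in several cases. The criterion of \cite{KO18} requires estimates on the drifts, which were carried out for the bulk of the Gaussian unitary ensemble in \cite{KO19}. Tsai \cite{Ts} and Assiotis and Li \cite{AL} obtained finite-particle approximations of \eqref{:12} for $\beta\ge1$ by comparing gaps. At a regular soft edge, Huang and Zhang \cite{HZ} proved convergence of the stationary dynamics for general potentials and all $\beta>0$, and \cite{HXX} treats non-stationary data. Osada and Osada \cite{OO} proved ISDE uniqueness and $N$-particle approximation for Coulomb fields in dimensions $d\ge2$ at all temperatures. Their framework asks the gradients of the rescaled confining potentials to converge, which fails when a planar ensemble is rescaled at a point with $\nabla V\ne0$. Our theorem allows the harmonic part of the potential to diverge arbitrarily. It covers bulk and edge limits in both dimensions by one argument, and it uses no local law or rigidity estimate.

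For the sine$_\beta$ field, (II) was obtained for $\beta=1,2,4$ in \cite{KOT}; see also the discussion in \cite{Su}. When $\beta<1$ the particles collide \cite{ASu}, so the non-collision hypothesis used in \cite{KO} to derive (II) is not available. Our proof of (II) does not use an ISDE.

The proof has three steps. First, we realize $\mu$ as the zero set of a random entire function of order at most two. By Hadamard's theorem, the force on a particle is then an explicit function of the configuration and of two additional random numbers. Second, we recover these two numbers from the configuration, with control of the gradient, by averaging the force over many particles. Third, we freeze the particles outside a disc of radius $2R$ by a smooth cut-off of the mobility. We show that the resulting semi-group obeys an energy bound that is uniform in $R$ and includes the derivatives in the frozen particles. No convexity is needed. The Hessian of the interaction enters only multiplied by a squared difference of the cut-off function, and this product is $O(R^{-2})$ for each of the $O(R^2)$ neighbors of a particle.

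Several ingredients have precedents. Entire functions as limits of characteristic polynomials appear in \cite{CNN,VV2}, and Gibbs properties of limiting log-gases in \cite{DHLM,Le}. Subharmonicity was used to bound planar gases in \cite{Am,Th}. The averaging in the second step is a loop equation. The third step combines the positivity of the Witten Laplacian on one-forms \cite{HS} with a computation of the type of the IMS localization formula \cite{CFKS}. Gradient estimates are a classical route to uniqueness of Dirichlet operators \cite{LR}. The idea of trapping the $N$-particle forms between a lower and an upper form is that of \cite{KO}.

Section \ref{s:2} fixes notation, and Section \ref{s:3} states the results. Sections \ref{s:4}, \ref{s:5}, and \ref{s:6} carry out the three steps. Section \ref{s:7} derives the convergence of the dynamics. Section \ref{s:8} gives the counterexample, and Section \ref{s:9} gives applications.

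\section{Preliminaries}\label{s:2}

\subsection{The upper and lower Dirichlet forms}

Fix $\beta>0$. The underlying space $S\subset\C$, its dimension $d$, and a weight $w$ are one of
\[
(S,d,w)=(\R,\,1,\,1),\qquad ([0,\infty),\,1,\,x^\nu),\qquad(\C,\,2,\,e^{-\kappa|x|^2}),
\]
where $\nu\ge0$ and $\kappa>0$. We set $\kappa=0$ if $d=1$, and $\nu=0$ unless $S=[0,\infty)$. Let $B_R=\{z\in\C;\,|z|<R\}$, $S_R=S\cap B_R$, and $\jp x=(1+|x|^2)^{1/2}$. Let $\Conf$ be the space of locally finite configurations $\s$ on $S$ with the vague topology. Sums over $x$ or $y$ run over the particles of $\s$. We write $k_R=\s(S_R)$.

Fix a smooth function $\sigma:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $L\ge1$, set
\[
\eta_L(x)=\sigma(|x|/L),\qquad n_L=1+\sum_x\eta_L(x).
\]
Every non-negative $\phi\in C_0^\infty(\R^d)$ satisfies $|\nabla\phi|^2\le C\phi$. In particular, $|\nabla\eta_L|^2\le CL^{-2}\eta_L$.

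A function on $\Conf$ is \emph{local and smooth} if it depends only on the particles in a compact set and is smooth in the positions of the particles in any larger ball. For $S=[0,\infty)$, we mean the restriction of such a function of configurations on $\R$, so the origin is reflecting. Let $\nabla_xf$ be the gradient in the particle $x$, and let $|\nabla f|^2=\sum_x|\nabla_xf|^2$. Let $\core$ be the algebra of local smooth $f$ for which $f$ and $|\nabla f|$ are bounded. It is dense in $L^2(\mu)$ for every probability measure $\mu$ on $\Conf$.

Let $a(x,\s)$ be a continuous, bounded, uniformly elliptic, symmetric $d\times d$ matrix function on $S\times\Conf$. Set
\[
\DD^a_R[f]=\frac12\sum_{x\in S_R}\big(a(x,\s-\delta_x)\nabla_xf,\nabla_xf\big),\qquad
\E_R(f)=\int\DD^a_R[f]\,d\mu .
\]
We drop $R$ when $R=\infty$. For $f\in\core$, both $f$ and $\DD^a[f]$ are bounded and continuous.

Suppose that these forms are closable on $L^2(\mu)$. The \emph{upper form} $(\E,\dom)$ is the closure of $(\E,\core)$. The \emph{lower form} $(\E,\ld)$ is the increasing limit of the closures of $(\E_R,\core)$. Then $\dom\subset\ld$, and neither domain depends on $a$. These are the forms of \cite[Section 2.1]{KO}. Indeed, if $f\in L^2(\mu)$ is local and smooth with finite energy and $L$ is large, then $\sigma(n_L/m)f\in\core$ converges to $f$ in the form norm as $m\to\infty$.

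\subsection{Finite particle systems}

Let $\mu^N$ be the random point field with labeled density
\begin{equation}\label{:21}
\mathbf m^N(x_1,\dots,x_N)=\frac1{\mathcal Z_N}\prod_{i<j}|x_i-x_j|^\beta\,
\prod_{i=1}^Nw(x_i)e^{-\re p_N(x_i)}\;e^{-\Theta_N(x_1,\dots,x_N)} .
\end{equation}
Here $p_N$ is a real polynomial of degree at most one if $d=1$, and an arbitrary complex polynomial if $d=2$. No bound on $p_N$ is imposed. The function $\Theta_N$ is continuous and symmetric.

The form $\frac12\int\sum_i(a\nabla_if,\nabla_if)\,\mathbf m^Nd\mathbf x$ on compactly supported smooth functions is closable, because $\mathbf m^N$ is continuous. Its closure is a regular, strongly local, conservative Dirichlet form on $S^N$. Let $\X^N$ be the associated diffusion. For $a=I$ and smooth $\Theta_N$, this is the gradient diffusion
\[
dX^{N,i}=dW^i+\tfrac12\nabla_i\log\mathbf m^N(\X^N)\,dt ,
\]
understood through the Dirichlet form if collisions or boundary hits occur. Let $\XX^N_t=\sum_i\delta_{X^{N,i}_t}$. Its semi-group $T^N_t$ on $L^2(\mu^N)$ is given by the closure of $\E^N(f)=\int\DD^a[f]d\mu^N$, $f\in\core$.

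For the stationary process and bounded Lipschitz $f$, we have the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT}:
\begin{equation}\label{:LZ}
f(\X^N_t)-f(\X^N_0)=\tfrac12\mathsf M_t+\tfrac12(\hat{\mathsf M}_{T-t}-\hat{\mathsf M}_T),\qquad0\le t\le T .
\end{equation}
Here $\mathsf M$ is a continuous martingale with $d\langle\mathsf M\rangle_t\le C|\nabla f|^2(\X^N_t)dt$, the constant depends only on $a$, and $\hat{\mathsf M}$ is the same functional of the reversed path.

\subsection{An integration by parts identity}

For a smooth function $H$ on a Euclidean domain, write $H_{pq}=\partial_p\partial_qH$ and $\delta_p=\partial_p-\partial_pH$. Then $\partial_q\delta_p=\delta_p\partial_q-H_{pq}$. Let $Y$ be a smooth vector field for which boundary terms vanish. Two integrations by parts give
\begin{equation}\label{:B}
\int\Big(\sum_p\delta_pY_p\Big)^2e^{-H}
=\sum_{p,q}\int\big(\partial_qY_p\,\partial_pY_q+H_{pq}Y_pY_q\big)e^{-H}.
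\end{equation}

\section{Main results}\label{s:3}

\subsection{Unlabeled dynamics and uniqueness of Dirichlet forms}

For an $N$-point configuration $\s$, let $\osc_R\Theta_N(\s)$ be the oscillation of $\Theta_N$ over all $N$-point configurations that agree with $\s$ outside $S_R$. We use two assumptions, in which $N$ may run through a subsequence.

\smallskip
\noindent\As{L1} The density of $\mu^N$ is \eqref{:21}, and $\osc_R\Theta_N\to0$ in $\mu^N$-probability for each $R$.

\smallskip
\noindent\As{L2} $\mu^N$ converges weakly to a random point field $\mu$, and $\mu(\s(S)=\infty)=1$.

\smallskip
Condition \As{L1} says that we look at a log-gas on the microscopic scale. For the usual ensembles it follows from Taylor's formula (Section \ref{s:9}). Condition \As{L2} is the static input.

\begin{theorem}\label{t:1}
Assume \As{L1} and \As{L2}. Then $(\E,\core)$ is closable on $L^2(\mu)$, and there is a continuous, $\mu$-reversible Markov process $\XX$ on $\Conf$ whose semi-group $T_t$ is given by $(\E,\dom)$. The stationary processes satisfy
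\begin{equation}\label{:31}
\lim_{N\to\infty}\XX^N=\XX\quad\text{in law in }C([0,\infty);\Conf).
\end{equation}
More generally, \eqref{:31} holds for initial distributions $\psi^Nd\mu^N$ and $\psi\,d\mu$, provided that the densities $\psi^N$ are uniformly integrable and $\psi^Nd\mu^N\to\psi\,d\mu$ weakly.
\end{theorem}

\begin{theorem}\label{t:2}
Assume \As{L1} and \As{L2}. Then each $(\E_R,\core)$ is closable on $L^2(\mu)$, and $(\E,\ld)=(\E,\dom)$.
\end{theorem}

\subsection{Labeled dynamics}

If $d=1$, we replace $\X^N$ by its increasing rearrangement, so that colliding particles keep their order. In both dimensions, we then number the particles by increasing modulus at time zero. We put $X^{N,i}=0$ for $i>N$.

\begin{theorem}\label{t:3}
Under the assumptions of Theorem \ref{t:1}, there is almost surely a unique sequence $\X=(X^i)_{i\in\N}$ of continuous paths such that $\XX_t=\sum_i\delta_{X^i_t}$ for all $t$, $|X^1_0|<|X^2_0|<\cdots$, and, if $d=1$, the order of the paths is weakly preserved. Moreover,
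\[
\lim_{N\to\infty}\X^N=\X\quad\text{in law in }C([0,\infty);S^\N).
\]
\end{theorem}

\begin{remark}\label{r:31}
If $S=\R$ or $\C$ and $\mu$ has locally finite intensity, then $\XX$ is the diffusion of \cite[Lemma 2.5]{KO}, because the semi-groups agree. Hence the known ISDE descriptions apply to $\X$. For $a=I$, it solves \eqref{:12} if $\mu$ is the sine$_\beta$ field with $\beta=1,2,4$, and it is the Ginibre interacting Brownian motion if $\mu$ is the Ginibre field \cite[Lemma 2.7 and Section 10]{KO}.
\end{remark}

Finally, we show that a hypothesis such as \As{L1} is needed to remove the window.

\begin{proposition}\label{p:4}
There are finite particle systems $\mu^N$ on $\R^2$ that satisfy all the hypotheses of \cite[Theorem 3.1]{KO}, with $a=I$ and $\mu$ a Poisson field, but whose stationary dynamics without cut-off do not converge to $\XX$ in finite-dimensional distributions.
\end{proposition}

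\section{The limit field as the zero set of an entire function}\label{s:4}

We assume \As{L1} and \As{L2} in Sections \ref{s:4}--\ref{s:7}.

\subsection{Compactness and the Gibbs property}

Let $P_N(z)$ be the positive multiple of $e^{-p_N(z)/\beta}\prod_i(z-x_i)$ whose maximum modulus on $\overline B_1$ is $1$. For a non-zero entire function $P$, let $Q_R$ be obtained by dividing out the zeros in $B_R$ and normalizing by $Q_R(0)=1$. For an entire $Q$ with no zeros in $B_R$, define a probability measure on $S_R^k$ by
\begin{equation}\label{:41}
\gamma_{R,k,Q}(d\mathbf x)\ \propto\ \prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^k|Q(x_i)|^\beta w(x_i)\,d\mathbf x .
\end{equation}
Under $\mu^N$, condition on the particles outside $S_R$. The law of those inside then has a density with respect to $\gamma_{R,k_R,Q_R}$ that lies between $\exp(-\osc_R\Theta_N)$ and $\exp(\osc_R\Theta_N)$.

Let $\rho_i$ be the conditional density of $x_i$ given the other coordinates under \eqref{:41}. It is proportional to $|P(z)/(z-x_i)|^\beta w(z)$ on $S_R$. Integrating $\rho_i$ over $\{\rho_i<\ep\}$ gives
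\begin{equation}\label{:42}
\gamma_{R,k,Q}\big(\rho_i(x_i)<\ep\text{ for some }i\big)\le k\,\ep\,|S_R| .
\end{equation}
If $d=2$, then $\zeta\mapsto\rho_i(\zeta)e^{\kappa|\zeta-z|^2}$ is subharmonic. Therefore
\begin{equation}\label{:43}
\rho_i(z)\le\frac{e^\kappa}{\pi r^2}\qquad\text{for }0<r\le1,\ |z|\le R-r .
\end{equation}

\begin{lemma}\label{l:41}
The laws of $P_N$ are tight for locally uniform convergence on $\C$. If $d=1$, every limit has order at most two almost surely, and $\sum_y\jp y^{-2}<\infty$ holds $\mu$-almost surely.
\end{lemma}

\begin{proof}
Let $\delta>0$. By \As{L2}, there is $r>1$ such that, for large $N$, the set $S_r$ contains two particles $x_1,x_2$ with $|x_1-x_2|>3$ with probability at least $1-\delta$. Let $R\ge2r+1$. The numbers $k_R$ are tight. By \eqref{:42} and \As{L1}, there are $k$ and $\ep$ such that, with probability at least $1-2\delta$ for large $N$, we also have $k_R\le k$ and $\rho_i(x_i)\ge\ep$ for all $i$. We work on this event. Constants do not depend on $N$.

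Let $d=2$. Write $\rho_1=|f|^\beta w$, where $f$ is a multiple of $P_N(z)/(z-x_1)$. By \eqref{:43}, $|f|\le C$ on $B_{R-1}$, while $|f(x_1)|^\beta\ge\ep$. By Montel's theorem, $(z-x_1)f(z)$ lies in a compact family of holomorphic functions on $B_{R-1}$ that does not contain $0$. Its maximum on $\overline B_1$ is thus bounded below, and $|P_N|\le C$ on $B_{R-1}$. Since $R$ can be taken arbitrarily large, tightness follows.

Let $d=1$ and $x_1<x_2$. Put $u=\log|Q_R|$ and $\lambda=-u''(0)=\sum_{|y|\ge R}y^{-2}$. On $[-r,r]$ we have $4\lambda/9\le-u''\le4\lambda$. Let $z$ minimize $u$ on $I=[x_1+1,x_1+2]$. The integral over $I$ of $w(t)\prod_{j\ne i}|t-x_j|^\beta$ is bounded below. Hence $\rho_i(x_i)\ge\ep\int_I\rho_i$ implies $u(z)\le u(x_i)+C$ for $i=1,2$. Concavity gives
\[
u(z)\ge\min\{u(x_1),u(x_2)\}+2\lambda/9,
\]
so $\lambda\le C$. By the mean value theorem, $u'\le C$ at some point of $(x_1,z)$ and $u'\ge-C$ at some point of $(z,x_2)$. Hence $|u'(0)|\le C$. Now
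\[
Q_R(\zeta)=e^{u'(0)\zeta}\prod_{|y|\ge R}(1-\zeta/y)e^{\zeta/y},\qquad
|(1-\zeta)e^\zeta|\le e^{|\zeta|^2/2}\quad(\zeta\in\C).
\]
Also $P_N=cQ_R\prod_{|x|<R}(\cdot-x)$, where $|c|\le1$ by Jensen's formula. Thus $|P_N(\zeta)|\le Ce^{C|\zeta|^2}$ on $\C$ and $\sum_y\jp y^{-2}\le C$. Both conditions are closed, and the first defines a compact set. This proves the lemma.
\end{proof}

We pass to a subsequence along which $P_N$ converges in law to some $P$, with law $\PP$. By Hurwitz's theorem, the zero set $\s$ of $P$ has law $\mu$. We only consider random variables that do not change when $P$ is multiplied by a constant, and $L^2(\PP)$ refers to these. Then $L^2(\mu)\subset L^2(\PP)$. Let $\F_R$ be the $\sigma$-field generated by $(k_R,Q_R)$.

\begin{lemma}\label{l:42}
For each $R$, the conditional law of the particles in $S_R$ given $\F_R$ is $\gamma_{R,k_R,Q_R}$, up to labeling.
\end{lemma}

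\begin{proof}
For all but countably many $R$, there is almost surely no zero on $\partial B_R$. For such $R$, the interior configuration and $Q_R$ are almost surely continuous functions of $P$. The measure $\gamma_{R,k,Q}$ is continuous in $Q$. Testing against bounded continuous functions and using \As{L1}, we obtain the claim. Any other $R$ is handled by conditioning inside a larger disc.
\end{proof}

In particular, the particles have distinct non-zero moduli almost surely.

\subsection{Growth}

\begin{lemma}\label{l:43}
Almost surely, $P$ has order at most two and $\limsup_{r\to\infty}k_r/r^2\le6\kappa/\beta$. If $d=2$, there is a random $C<\infty$ such that
\begin{equation}\label{:44}
\s(\{y;\,|y-x|<s\})\le C\big(s^2+\log(2+|x|)\big)\qquad\text{for all }x\in\s,\ s\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
For $d=1$ this follows from Lemma \ref{l:41}. Let $d=2$. In this proof, constants are random. For $x\in\s$, put
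\[
\varphi_x(z)=\beta\log|P(z)/(z-x)|-\kappa|z|^2 .
\]
Apply \eqref{:42} for all radii $R=j2^{-m}$, $j,m\in\N$. By the Borel--Cantelli lemma, there is $c>0$ such that
\[
\rho_i(x_i)\ge c\,(jm)^{-2}R^{-2}k_R^{-1}
\]
for all these radii and all particles in $S_R$. Given $r\ge1$ and $0<\ep\le1$, choose $2^{-m}\in(\ep/4,\ep/2]$ and $R\in[r+2^{-m},r+\ep]$. With \eqref{:43}, we obtain
\begin{equation}\label{:45}
\varphi_x(z)-\varphi_x(x)\le\log k_{r+\ep}+C\log(2r/\ep)\qquad(x\in\s,\ |x|,|z|\le r).
\end{equation}

We first deduce a polynomial bound on $k_r$. Fix one particle $x$. Jensen's formula on $|z|=r+\ep$ and \eqref{:45} give, for large $r$,
\begin{equation}\label{:46}
\ep k_r/r\le C\big(r^2+\log k_{r+2\ep}+\log(1/\ep)\big).
\end{equation}
We use Borel's growth argument. Start from a large $r_0$ and put $r_{l+1}=r_l+2k_{r_l}^{-1/2}$. If the count doubled at every step, then $r_l<r_0+7$ for all $l$, contrary to local finiteness. So some $r\in[r_0,r_0+7]$ satisfies $k_{r+2\ep}\le2k_r$ with $\ep=k_r^{-1/2}$. For this $r$, \eqref{:46} reads $\sqrt{k_r}\le Cr(r^2+\log k_r)$. Hence $k_{r_0}\le Cr_0^6$.

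Now \eqref{:45} gives $\varphi_x(z)-\varphi_x(x)\le C\log(2+|x|+|z|)$, so the order of $P$ is at most two. Jensen's formula on $|z-x|=2s$ yields
\[
\beta\log2\,\big(\s(\{|y-x|<s\})-1\big)\le4\kappa s^2+C\log(2+|x|+s).
\]
The remaining claims follow.
\end{proof}

Set $M_L=L^{-2}\sum_y\jp{y/L}^{-3}$ and $M=M_1$. Direct estimates give
\begin{equation}\label{:47}
n_{8L}\le CL^2M_L+1,\quad\sum_{|y|\ge L}|y|^{-3}\le\frac{CM_L}L,\quad
|\nabla M_L|^2\le\frac{9M_L}{L^4},\quad M\le L^2M_L .
\end{equation}
By Lemma \ref{l:43}, there is a constant $K_0$, depending only on $\kappa$ and $\beta$, such that
\begin{equation}\label{:48}
M_L\le K_0\quad\text{for all large $L$, almost surely.}
\end{equation}

Let $e_p(y)=(1-\eta_1(y))y^{-p-1}$ for $p=0,1$. By Hadamard's theorem,
\begin{equation}\label{:49}
G(z):=\frac{P'(z)}{P(z)}=\xi_0+\xi_1z+\sum_y\Big\{\frac1{z-y}+e_0(y)+ze_1(y)\Big\}
\end{equation}
for a random vector $\xi=(\xi_0,\xi_1)$, which is real if $d=1$. For $|y|\ge2$, the summand equals $z^2/(y^2(z-y))$. The pair $(\s,\xi)$ determines $P$ up to a constant.

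\subsection{A Sobolev space}

An \emph{$R$-fiber} is obtained by fixing $(k_R,Q_R)$ and letting the zeros in $S_R$ vary. It carries the measure \eqref{:41}. Derivatives of random variables are always taken along fibers. By \eqref{:49},
\begin{equation}\label{:4a}
\nabla_y\xi_p=-\nabla e_p(y),\qquad|\nabla\xi_p|^2\le CM .
\end{equation}

Let $\W_R$ consist of those $F\in L^2(\PP)$ with the following two properties. On almost every $R$-fiber, $F$ belongs to the closure of $C^\infty(\overline{S_R}{}^{k})$ in the weighted $H^1$-norm. Moreover, $\E_R(F):=\EE\,\DD^a_R[F]<\infty$. The density \eqref{:41} is continuous and positive on an open set of full measure, so the gradient is the distributional gradient on that set. In particular, it is unique and agrees with the classical gradient when $F$ is $C^1$ along fibers. By disintegration, $\W_R\subset\W_r$ for $r<R$. Put
\[
\W=\Big\{F\in\bigcap_R\W_R;\ \E(F):=\sup_R\E_R(F)<\infty\Big\}.
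\]

A Cauchy sequence in $\W_R$ has a subsequence that converges on almost every fiber. Thus $(\E_R,\W_R)$ is closed, and so is $(\E,\W)$. These forms extend $(\E_R,\core)$ and $(\E,\core)$. This proves the closability statements in Theorems \ref{t:1} and \ref{t:2}, and shows that
\begin{equation}\label{:4b}
\dom\subset\ld\subset\W .
\end{equation}
We shall use the standard facts that $\dom\cap L^\infty$ is an algebra, and that an $L^2$-limit of elements of $\dom$ with bounded energies lies in $\dom$.

\section{Recovering the field from the configuration}\label{s:5}

In this section and the next, we take $a=I$. At this point we do not know that $\xi$ is a function of $\s$. We shall prove that it even belongs locally to $\dom$.

Let $\chi_m=\sigma(M/m)$. Inserting the weight $\eta_j(y)$ in the sum that defines $M$ gives approximants in $\core$ whose gradients are bounded uniformly in $j$. Hence $\chi_m\in\dom$.

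We call a random vector $\Xi$ \emph{accessible} if $\chi_m\varphi(\Xi)\in\dom$ for all $m$ and all $\varphi\in C_0^\infty$. We call a function $F(\s,t)$, defined for $M(\s)<\infty$ and $t\in\R^l$, \emph{admissible} if the following hold.
\begin{itemize}
\item $F$ vanishes when $M+|t|$ is large.
\item $F$ is the pointwise limit of functions $F_j$ that are local in $\s$ and jointly smooth. On each set $\{M+|t|\le m\}$, the quantities $F_j$, $|\nabla F_j|$, and $|\partial_tF_j|$ are bounded uniformly in $j$.
\end{itemize}
In our applications, $F_j$ is obtained by inserting $\eta_j(y)$ in each infinite sum.

\begin{lemma}\label{l:51}
If $F$ is admissible and $\Xi$ is accessible, then $F(\s,\Xi)\in\dom$. This includes the case $l=0$, in which there is no $\Xi$.
\end{lemma}

\begin{proof}
Take $m$ with $F=0$ outside $\{M+|t|\le m\}$. The variable $\zeta=\chi_m\sigma(|\Xi|/m)$ and the components of $\tilde\Xi=\chi_{2m}\sigma(|\Xi|/2m)\Xi$ lie in $\dom$. Let $\tilde F_j=\sigma(n_L/m')F_j$, where $F_j$ depends only on $S_L$ and $m'$ is so large that the first factor is $1$ on $\{M\le2m\}$. Then $\tilde F_j(\s,f)\in\core$ for $f\in\core^l$. Approximating $\tilde\Xi$ by uniformly bounded elements of $\core^l$, we get $\tilde F_j(\s,\tilde\Xi)\in\dom$. Hence
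\[
\zeta F_j(\s,\Xi)=\zeta\tilde F_j(\s,\tilde\Xi)\in\dom .
\]
By the chain rule, the energies are bounded in $j$. These functions converge boundedly to $F(\s,\Xi)$.
\end{proof}

For $x\in\s$, define
\[
\Phi(x)=\lim_{z\to x}\Big(G(z)-\frac1{z-x}\Big)-\frac{2\kappa}\beta\bar x .
\]
If $e^{-H}$ is the density \eqref{:41}, then $-\nabla_xH=\beta\overline{\Phi(x)}+\nu/x$. For $L\ge2$, let $v_0=\eta_L$ and $v_1=\eta_Le_0$. Since there are infinitely many particles,
\begin{equation}\label{:51}
\sum_{|x|<r}\phi(x)=o(k_r)\quad\text{a.s., whenever $\phi$ is bounded and vanishes at infinity.}
\end{equation}

\begin{lemma}\label{l:52}
For $p=0,1$, we have $n_{8L}^{-1}\sum_xv_p(x)\Phi(x)\to0$ in probability as $L\to\infty$.
\end{lemma}

\begin{proof}
Replacing $v_0$ by $(1-\eta_1)v_0$ changes the sum by a finite amount that does not depend on $L$. So it suffices to consider a function $v$ supported in $\{1\le|x|\le2L\}$ with $|v|\le C$ and $|\nabla v|\le C\jp x^{-1}$. Such a function satisfies $|v(x)-v(y)|\le C|x-y|\jp x^{-1}$.

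Work on a $4L$-fiber. Write $k=k_{4L}$, $Q=Q_{4L}$, and $s=\sum_{|x|<4L}\jp x^{-2}$. Apply \eqref{:B} to the vector field $Y=(v(x_i))_i$. To justify this, replace $|x_i-x_j|^2$ by $|x_i-x_j|^2+\ep^2$ and let $\ep\to0$; all integrands stay bounded. Each pair contributes at most $\beta|v(x_i)-v(x_j)|^2|x_i-x_j|^{-2}$ to the Hessian term. Therefore
\[
\EE\Big[\Big(\sum_q\delta_qY_q\Big)^2\,\Big|\,\F_{4L}\Big]\le Ck\,\EE[s\,|\,\F_{4L}]+Ck(1+\Lambda),
\qquad\Lambda=\sup_{B_{2L}}|(Q'/Q)'| .
\]
By \eqref{:49} and \eqref{:47}, $\Lambda\le|\xi_1|+Cs+CM_L$. Since $k\to\infty$ and $s/k\to0$ boundedly, the right-hand side is $o(k^2)$ in probability. On the other hand, \eqref{:51} gives
\[
\sum_q\delta_qY_q=\beta\re\sum_xv(x)\Phi(x)+o(k).
\]
If $d=2$, we apply this also to $\sqrt{-1}\,v$. As $k\le n_{8L}$, the lemma follows.
\end{proof}

\begin{proposition}\label{p:53}
The vector $\xi$ is accessible. In particular, $L^2(\PP)=L^2(\mu)$.
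\end{proposition}

\begin{proof}
\emph{Step 1: estimators.} For $|z|\le2L$, put
\[
E_p=\sum_y\eta_{4L}(y)e_p(y),\qquad
Z(z)=-\frac{2\kappa}\beta\bar z+\sum_y(1-\eta_{4L}(y))\frac{z^2}{y^2(z-y)} .
\]
By \eqref{:49}, a particle with $|x|\le2L$ satisfies
\begin{equation}\label{:52}
\Phi(x)=\sum_{y\ne x}\frac{\eta_{4L}(y)}{x-y}+(\xi_0+E_0)+(\xi_1+E_1)x+Z(x).
\end{equation}
Let $c_0=c_1=1$ if $d=1$. If $d=2$, let $c_0=1-\eta_{L^{1/3}}$ and $c_1=1-\eta_1$. Define
\[
\Gamma_p(x,y)=\frac12\eta_{4L}(x)\eta_{4L}(y)c_p(x-y)\frac{v_p(x)-v_p(y)}{x-y},\qquad
U_p=\sum_{x\ne y}\Gamma_p(x,y)+\sum_xv_p(x)Z(x).
\]
The kernels are smooth and satisfy
\begin{equation}\label{:53}
|\Gamma_0|\le CL^{-1},\qquad|\nabla\Gamma_0|\le CL^{-4/3},\qquad
|\Gamma_1|+|\nabla\Gamma_1|\le C\jp x^{-1}\jp y^{-1}.
\end{equation}
For the last bound, use $|\nabla^jv_1|\le C\jp x^{-1-j}$, and distinguish whether $|x-y|$ exceeds $\frac12\max\{\jp x,\jp y\}$.

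Multiply \eqref{:52} by $v_p(x)$, sum over $x$, and symmetrize the double sum. We obtain the kernel $\Gamma_p$ without the factor $c_p$. By \eqref{:44}, inserting $c_0$ costs $O(n_{8L}L^{-1/3})$. Inserting $c_1$ costs $O(\sum_{|x|<8L}\jp x^{-1}\log(2+|x|))$. Both errors are $o(n_{8L})$. Moreover, $\sum v_0$ and $\sum xv_1$ equal $n_L+O(1)$, while $E_0$, $E_1$, and $\sum v_1$ are $o(n_{8L})$. Define
\begin{align*}
\hat\xi_1&=-E_1-\frac1{n_L}\Big\{U_1+E_0\sum_xv_1(x)\Big\},\\
\hat\xi_0&=-E_0-\frac1{n_L}\Big\{U_0+(\xi_1+E_1)\sum_xxv_0(x)\Big\},
\end{align*}
and let $\Delta_L=n_{8L}/n_L\ge1$. Lemma \ref{l:52} now gives
\begin{equation}\label{:54}
(\hat\xi_p-\xi_p)/\Delta_L\to0\quad\text{in probability},\qquad p=0,1 .
\end{equation}
Note that $\hat\xi_1$ is a function of $\s$, and $\hat\xi_0$ is a function of $(\s,\xi_1)$.

\emph{Step 2: gradient bounds.} Fix $m$ and $K$, and write $n=n_L$. We work on the event $\{M\le2m,\ M_L+\Delta_L\le2K\}$. For $p=0$, we also require $|\xi_1|\le m'$. We claim that
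\begin{equation}\label{:55}
|\nabla\hat\xi_p|\le C\sqrt m+C_{m,m',K}\,n^{-1/6},
\end{equation}
where the first constant does not depend on $K$. Below, $\lesssim$ hides constants depending on $m,m',K$. By \eqref{:47} and H\"older's inequality,
\[
k_{8L}\lesssim n\lesssim L^2,\quad\sum_{|y|\ge4L}|y|^{-3}\lesssim L^{-1},\quad
\sum_{|x|<8L}\jp x^{-1}\lesssim n^{2/3},\quad\sum_{|x|<8L}\jp x^{-2}\lesssim n^{1/3}.
\]
We have $|\nabla E_p|\le C\sqrt m$ and $|\nabla n^{-1}|\lesssim L^{-1}n^{-3/2}$. So it suffices to show that each term $A$ inside the braces satisfies
\[
|A|\lesssim Ln^{4/3},\qquad|\nabla A|\lesssim n^{5/6}.
\]
There are four kinds of terms.
\begin{itemize}
\item For $A=\sum\Gamma_1$ or $A=E_0\sum v_1$, we have $|A|\lesssim n^{4/3}$ and $|\nabla A|\lesssim n^{2/3}n^{1/6}$.
\item For $A=\sum\Gamma_0$, we have $|A|\lesssim n^2/L\lesssim Ln$ and $|\nabla A|\lesssim n^{3/2}L^{-4/3}\lesssim n^{5/6}$.
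\item Let $A=\sum v_pZ$. On $B_{2L}$ we have $|Z(z)|\lesssim|z|$, and the derivative of $Z$ in $z$ is $\lesssim1$. For fixed $z$, the gradient in the particles is $\lesssim L^2(\sum_{|y|\ge4L}|y|^{-8})^{1/2}\lesssim L^{-1}$. Thus $|A|\lesssim Ln$ and $|\nabla A|\lesssim\sqrt n+n/L\lesssim\sqrt n$.
\item Let $A=(\xi_1+E_1)\sum xv_0$. The first factor is $\lesssim n^{1/3}$. By \eqref{:4a}, its gradient involves only particles with $|y|\ge4L$, and is $\lesssim(\sum_{|y|\ge4L}|y|^{-6})^{1/2}\lesssim L^{-2}$. The second factor is $\lesssim Ln$ and has gradient $\lesssim\sqrt n$. Both bounds follow.
\end{itemize}
This proves \eqref{:55}. On the same event, $|\nabla(M_L+\Delta_L)|\lesssim L^{-1}$.

\emph{Step 3: choice of scales.} By Lemma \ref{l:43},
\[
\sum_{j=0}^{J-1}\log\Delta_{8^j}\le\log n_{8^J}\le(2\log8+o(1))J\quad\text{a.s.}
\]
Fatou's lemma then gives $\liminf_j\PP(\Delta_{8^j}>K)\le2\log8/\log K$. With \eqref{:48}, we obtain
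\begin{equation}\label{:56}
\lim_{K\to\infty}\liminf_{L\to\infty}\PP(M_L+\Delta_L>K)=0 .
\end{equation}
For $\varphi\in C_0^\infty$, let
\[
F_{K,L}=\chi_m\,\sigma\big((M_L+\Delta_L)/K\big)\,\varphi(\hat\xi_1).
\]
This is an admissible function of $\s$, so it lies in $\dom$. By \eqref{:55} and $n_L\to\infty$, the quantity $\limsup_L\E(F_{K,L})$ is bounded independently of $K$. By \eqref{:54} and \eqref{:56}, we can choose $L(K)$ so that $F_{K,L(K)}\to\chi_m\varphi(\xi_1)$ in $L^2$ with bounded energies. Hence $\xi_1$ is accessible.

Now replace $\varphi(\hat\xi_1)$ by $\varphi(\hat\xi_0,\xi_1)$. The result is an admissible function of $(\s,\xi_1)$, and it lies in $\dom$ by Lemma \ref{l:51}. The same argument shows that $\xi$ is accessible. Since $\chi_m\to1$, the vector $\xi$ is almost surely a function of $\s$.
\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:6}

\subsection{An energy estimate without convexity}

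Let $D=\{x\in\R^d;\,|x|\le2R\}$. We index the scalar coordinates of $D^k$ by $p$ and $q$. We put $\phi_p=\eta_R(x_i)$ when $p$ is a coordinate of the particle $x_i$.

\begin{lemma}\label{l:61}
Let $H$ be smooth on $D^k$, and suppose that the blocks of its Hessian satisfy $\|\nabla_i\nabla_jH\|\le\beta|x_i-x_j|^{-2}$ for $i\ne j$. Let $u$ be a smooth solution of
\begin{equation}\label{:61}
\partial_tu=\frac12\sum_p\delta_p(\phi_p^2\partial_pu).
\end{equation}
Then
\[
\frac d{dt}\int|\nabla u|^2e^{-H}\le\|\nabla\eta_R\|_\infty^2\Big(1+\frac{\beta k}2\Big)\int|\nabla u|^2e^{-H}.
\]
\end{lemma}

\begin{proof}
Write $u_p=\partial_pu$ and $u_{pq}=\partial_p\partial_qu$. No boundary terms occur, because $\eta_R$ vanishes to infinite order on $\partial D$. The left-hand side equals
\[
\sum_{p,q}\int u_q\,\partial_q\delta_p(\phi_p^2u_p)\,e^{-H}
=-\sum_{p,q}\int\big\{\phi_p^2u_{pq}^2+2\phi_p(\partial_q\phi_p)u_pu_{pq}+H_{pq}\phi_p^2u_pu_q\big\}e^{-H}.
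\]
The identity \eqref{:B} with $Y_p=\phi_pu_p$ shows that
\[
0\le\sum_{p,q}\int\big\{\phi_p\phi_qu_{pq}^2+2\phi_q(\partial_q\phi_p)u_pu_{pq}
+(\partial_q\phi_p)(\partial_p\phi_q)u_pu_q+H_{pq}\phi_p\phi_qu_pu_q\big\}e^{-H}.
\]
Add the two expressions. The derivative $\partial_q\phi_p$ vanishes unless $p$ and $q$ belong to the same particle, and then $\phi_p=\phi_q$. So the terms containing $u_pu_{pq}$ cancel. After symmetrization in $p$ and $q$, we obtain the upper bound
\[
\int\Big\{\sum_i\big(\nabla\eta_R(x_i)\cdot\nabla_iu\big)^2
-\frac12\sum_{p,q}(\phi_p-\phi_q)^2\big(u_{pq}^2+H_{pq}u_pu_q\big)\Big\}e^{-H}.
\]
The diagonal blocks of the Hessian do not contribute. For $i\ne j$,
\[
(\eta_R(x_i)-\eta_R(x_j))^2\,\|\nabla_i\nabla_jH\|\le\beta\|\nabla\eta_R\|_\infty^2 .
\]
The lemma follows from $\sum_{i,j}|\nabla_iu||\nabla_ju|\le k|\nabla u|^2$.
\end{proof}

\subsection{Identification of the domains}

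By \eqref{:4b}, the next proposition completes the proof of Theorem \ref{t:2}.

\begin{proposition}\label{p:62}
We have $\W=\dom$.
\end{proposition}

\begin{proof}
For $g\in\core$ and $\alpha>0$, put
\begin{equation}\label{:62}
J_r(F)=\alpha\EE|F-g|^2+\E_r(F),\qquad J=J_\infty .
\end{equation}
We shall show that, for a constant $\alpha$ independent of $g$,
\begin{equation}\label{:63}
\inf_\dom J=\inf_\W J .
\end{equation}
Let $R$ be so large that $g$ depends only on the particles in $B_R$.

\emph{Step 1: regularized dynamics.} Let $0<\ep<1$. If $S=[0,\infty)$, extend $w$ by zero to $\R$, and choose smooth positive functions $w_\ep\ge w$ on $\R$ that converge to $w$ in $L^1_{\rm loc}$. Otherwise, let $w_\ep=w$. Put
\[
\tilde G(z)=G(z)-\sum_y\frac{\eta_{4R}(y)}{z-y}.
\]
This function is holomorphic on $B_{4R}$ and does not change along a $2R$-fiber. Keeping $\tilde G$ fixed, run the following SDE in $\R^d$ from the configuration $\s$:
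\begin{align*}
dY^i&=\eta_R(Y^i)\,dW^i+\tfrac12\big\{\nabla(\eta_R^2)(Y^i)+\eta_R(Y^i)^2b_i\big\}dt,\\
b_i&=\nabla\log w_\ep(Y^i)+\beta\,\overline{\tilde G(Y^i)}
+\beta\sum_{j\ne i}\eta_{4R}(Y^j)\frac{Y^i-Y^j}{|Y^i-Y^j|^2+\ep^2}.
\end{align*}
Particles with $|y|\ge2R$ do not move, and the others stay in $D$. Let $u_t(\s,\xi)$ be the expectation of $g$ at time $t$.

On a $2R$-fiber, $u_t$ solves \eqref{:61} for a smooth $H=H_\ep$ with $-\nabla_iH_\ep=b_i$. This $H_\ep$ satisfies the hypothesis of Lemma \ref{l:61}. Let $\gamma^\ep$ be the probability measure on $D^k$ proportional to $e^{-H_\ep}$, and let $\gamma$ be the fiber measure. The unnormalized density of $\gamma^\ep$ is obtained from that of $\gamma$ by increasing $w$ and by adding $\ep^2$ to some squared distances. Hence
\begin{equation}\label{:64}
\gamma\le c_\ep\gamma^\ep,
\end{equation}
where $c_\ep$ is the ratio of the normalizing constants.

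Let $\zeta=\sigma(M_R/K_0)\,\sigma(|\xi|/R^2)$. By \eqref{:47}, \eqref{:48}, and \eqref{:4a},
\begin{equation}\label{:65}
|\nabla\zeta|\le C/R,\qquad\lim_{R\to\infty}\PP(\zeta\ne1)=0 .
\end{equation}
Let $\Omega_R\in\F_{2R}$ be the event that $\{M_R\le2K_0,\ |\xi|\le2R^2\}$ has positive conditional probability. For fixed $R$, both $k_{8R}$ and $\sup_{B_{2R}}|\tilde G|$ are bounded on $\Omega_R$. Thus, as $\ep\to0$, we have $c_\ep\to1$ and $\gamma^\ep\to\gamma$ in total variation, uniformly on $\Omega_R$. We take $\ep$ so small that $c_\ep\le2$ there.

The function $\zeta u_t$ is admissible. Indeed, apart from their effect on $\tilde G$, only the particles in $B_{8R}$ enter the SDE. Its coefficients are smooth with bounded derivatives. So $u_t$ depends smoothly on the initial positions and on parameters. By Gronwall's inequality, it is also locally Lipschitz in $\tilde G$ for the supremum norm on $B_{3R}$. Insert $\eta_j(y)$ in $M_R$ and in the sum for $\tilde G$ given by \eqref{:49}. On $\{M+|\xi|\le m\}$, the truncated $\tilde G$ and its gradient are bounded on $B_{3R}$ uniformly in $j$. This gives the required approximants. By Lemma \ref{l:51} and Proposition \ref{p:53}, we conclude that $\zeta u_t\in\dom$.

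\emph{Step 2: a bound uniform in $R$ and $\ep$.} On $\Omega_R$, \eqref{:47} gives
\[
k:=k_{2R}\le CR^2,\qquad\sum_{|y|\ge2R}|y|^{-4}\le CR^{-2}.
\]
Let $\|\cdot\|$ be the norm of $L^2(\gamma^\ep)$, and let $\nabla^{\rm in}$ be the gradient in the $k$ interior particles. Lemma \ref{l:61} yields
\[
\|\nabla^{\rm in}u_t\|\le e^{c_1t}\sup|\nabla g|,
\]
where $c_1>0$ depends only on $\beta$, $\kappa$, and $\sigma$.

Now let $y$ be a frozen particle. When $y$ is moved along a larger fiber, the part of $b_i$ that changes is
\[
\beta\eta_{4R}(y)\frac{x_i-y}{|x_i-y|^2+\ep^2}+\beta(1-\eta_{4R}(y))\frac{x_i-y}{|x_i-y|^2}.
\]
Hence $|\nabla_yb_i|\le C|x_i-y|^{-2}$. If $|y|\le4R$, then $\eta_R(x_i)\le C|x_i-y|/R$. Otherwise, $|x_i-y|\ge|y|/2$. In both cases, $\eta_R(x_i)^2|\nabla_yb_i|\le C|y|^{-2}$.

The derivative $\nabla_yu_t$ solves \eqref{:61} with zero initial value and the source term $\frac12\sum_i\eta_R(x_i)^2\nabla_yb_i\cdot\nabla_iu_t$. The semi-group is a contraction on $L^2(\gamma^\ep)$, so Duhamel's formula gives
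\[
\|\nabla_yu_t\|\le C\sqrt k\,|y|^{-2}\int_0^t\|\nabla^{\rm in}u_s\|\,ds .
\]
Square this and sum over $y$. Since $k\sum|y|^{-4}\le C$, the full gradient satisfies $\|\nabla u_t\|\le C_ge^{c_1t}$. With \eqref{:64} and \eqref{:65}, we obtain
\begin{equation}\label{:66}
\E(\zeta u_t)^{1/2}\le C_ge^{c_1t},
\end{equation}
where $C_g$ does not depend on $R$ or $\ep$.

\emph{Step 3: proof of \eqref{:63}.} Let $\alpha=c_1+1$ and $h=\alpha\int_0^\infty e^{-\alpha t}u_t\,dt$. By \eqref{:66}, $\zeta h\in\dom$ and $\E(\zeta h)\le C_g'$. Also $|h|\le\sup|g|$. Taking the Laplace transform of \eqref{:61}, we see that, on each fiber in $\Omega_R$, the function $h$ attains the value
\[
\iota^\ep=\inf_{f\in C^\infty(D^k)}\int\Big\{\alpha|f-g|^2+\frac12\sum_i\eta_R(x_i)^2|\nabla_if|^2\Big\}d\gamma^\ep .
\]
Let $\iota$ be the same infimum for $\gamma$. Then $\limsup_{\ep\to0}\iota^\ep\le\iota$ and $\iota^\ep\le\alpha\sup g^2$. The definition of $\W$ gives $\EE\,\iota\le\inf_\W J$. So we can choose $\ep=\ep(R)$ with
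\[
\EE[1_{\Omega_R}c_\ep\iota^\ep]\le\inf_\W J+1/R .
\]
Let $f_R=\zeta h$ for this choice. Since $\eta_R=1$ on $B_R$, \eqref{:64} and \eqref{:65} give
\[
\limsup_{R\to\infty}J_r(f_R)\le\inf_\W J\qquad\text{for each fixed }r .
\]
The family $f_R$ is bounded in $\dom$. Let $f\in\dom$ be a weak limit point. By lower semi-continuity, $J_r(f)\le\inf_\W J$ for all $r$. Letting $r\to\infty$ proves \eqref{:63}.

\emph{Step 4: conclusion.} Let $F\in\W$ be orthogonal to $\dom$ for the inner product $\E+\alpha(\cdot,\cdot)$. The function $f\in\dom$ found above minimizes $J$ over $\W$. Therefore
\[
\alpha(g,F)=\E(f,F)+\alpha(f,F)=0 .
\]
This holds for all $g\in\core$, and $\core$ is dense in $L^2(\PP)$ by Proposition \ref{p:53}. Hence $F=0$.
\end{proof}

\section{Proof of Theorems \ref{t:1} and \ref{t:3}}\label{s:7}

We return to a general coefficient $a$. The identity $\W=\dom$ does not depend on $a$.

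\subsection{Convergence of semi-groups}

Let $\mathsf G^N_\alpha$ and $\mathsf G_\alpha$ be the resolvents of $T^N_t$ and $T_t$.

\begin{lemma}\label{l:71}
For $g\in\core$ and $\alpha>0$, we have $(g,\mathsf G^N_\alpha g)_{L^2(\mu^N)}\to(g,\mathsf G_\alpha g)_{L^2(\mu)}$.
\end{lemma}

\begin{proof}
Set
\[
I^N=\inf_{f\in\core}\int\big(\alpha|f-g|^2+\DD^a[f]\big)d\mu^N
=\alpha\|g\|^2_{L^2(\mu^N)}-\alpha^2(g,\mathsf G^N_\alpha g)_{L^2(\mu^N)},
\]
and define $I$ in the same way for $\mu$. We must show that $I^N\to I$. Weak convergence gives $\limsup I^N\le I$.

For the other bound, take a subsequence along which $I^N$ tends to $I_*=\liminf I^N$ and $P_N$ converges in law. For large $R$, let $j_R(k,Q)$ be the infimum of
\[
\int\big(\alpha|f-g|^2+\DD^a_R[f]\big)d\gamma_{R,k,Q}
\]
over smooth symmetric $f$ on $\overline{S_R}{}^k$. Here the exterior configuration in $a$ is the zero set of $Q$. The function $j_R$ is bounded. It is continuous at every $Q$ with no zeros in $\overline B_R$. Indeed, if $Q'\to Q$, then the ratio of the two densities tends to $1$ uniformly, and the coefficients $a$ converge uniformly. Conditioning on the exterior and using \As{L1}, we obtain
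\[
I_*\ge\lim_N\int e^{-\osc_R\Theta_N}j_R(k_R,Q_R)\,d\mu^N=\EE\,j_R(k_R,Q_R).
\]
On each fiber, choose measurably a $1/R$-minimizer from a countable dense family of smooth functions. This gives $F_R\in\W_R$ with $J_R(F_R)\le I_*+1/R$, in the notation of \eqref{:62}. Let $F$ be a weak limit point of $F_R$ in $L^2(\PP)$. Since $(\E_r,\W_r)$ is closed, we have $F\in\W_r$ and $J_r(F)\le I_*$ for every $r$. Thus $F\in\W=\dom$, and $I\le J(F)\le I_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma \ref{l:71}, the Stieltjes transforms of the spectral measures of $g$ converge. Their total masses converge as well. Hence the spectral measures converge weakly. By polarization,
\begin{equation}\label{:71}
(f,T^N_tg)_{L^2(\mu^N)}\to(f,T_tg)_{L^2(\mu)}\qquad(f,g\in\core,\ t\ge0).
\end{equation}
Write $F_N\leadsto F$ if $\|F_N-f\|_{L^2(\mu^N)}\to\|F-f\|_{L^2(\mu)}$ for all $f\in\core$. This is strong convergence in the sense of \cite{KS}. Using \eqref{:71} at times $t$ and $2t$, we get $T^N_tg\leadsto T_tg$. By density and contractivity, $F_N\leadsto F$ implies $T^N_tF_N\leadsto T_tF$ and $gF_N\leadsto gF$. Hence
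\[
g_0T^N_{t_1}\big(g_1\cdots T^N_{t_l}g_l\big)\leadsto g_0T_{t_1}\big(g_1\cdots T_{t_l}g_l\big)
\qquad(g_0,\dots,g_l\in\core).
\]
These functions are uniformly bounded. By uniform integrability, their integrals against $\psi^Nd\mu^N$ converge to the integral of the limit against $\psi\,d\mu$. This identifies the finite-dimensional distributions of every limit point of $\XX^N$.

It remains to prove tightness. By uniform integrability, it suffices to treat the stationary case. For $0\le\phi\in C_0^\infty(\R^d)$, the function $f=(1+\sum_x\phi(x))^{1/2}$ has bounded gradient. So \eqref{:LZ} gives
\[
E|f(\XX^N_t)-f(\XX^N_s)|^4\le C|t-s|^2 .
\]
The initial values are tight. Hence $\sum_i\phi(X^{N,i})$ is tight in $C([0,\infty);\R)$ for each such $\phi$. This implies that $\XX^N$ is tight in $C([0,\infty);\Conf)$. Its limit is the required process $\XX$.
\end{proof}

\subsection{Convergence of labeled paths}

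By uniform integrability and absolute continuity, it suffices to prove the probability estimates below in the stationary case.

\begin{lemma}\label{l:72}
If $d=2$, then almost surely $\XX_t$ has no multiple points for all $t$.
\end{lemma}

\begin{proof}
For $f\in\core$, \eqref{:LZ}, Doob's inequality, and Theorem \ref{t:1} give
\[
E\sup_{t\le T}f(\XX_t)^2\le C_T\big(\|f\|^2_{L^2(\mu)}+\E(f)\big).
\]
Let $0\le\phi\in C_0^\infty(B_1)$ with $\phi(0)=1$, let $R=2r+1$, and take
\[
f=\sigma(n_R/m)\sum_{i\ne j}\eta_r(x_i)\phi(x_i-x_j).
\]
Lemma \ref{l:42} and \eqref{:43} bound the right-hand side by $C_{T,r,m}\|\phi\|_{H^1}^2$. In the plane, this can be made arbitrarily small. On the other hand, $f\ge1$ whenever $n_R\le m$ and there is a multiple point in $B_r$. Since $T$, $r$, and $m$ are arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Fix $T$. The gradient of $\sqrt{n_{2L}}$ is bounded uniformly in $L$. By \eqref{:LZ} and Lemma \ref{l:43}, there is $K$ such that
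\[
\lim_{L\to\infty}\limsup_{N\to\infty}P\Big(\sup_{t\le T}n_{2L}(\XX^N_t)\ge KL^2\Big)=0 .
\]
Let $\phi(x)=x\eta_L(x)$. Its Lipschitz constant does not depend on $L$. Before renumbering the particles, apply \eqref{:LZ} to $\phi(x_i)$ for each $i$. If $d=1$, here $x_i$ is the $i$th smallest coordinate, which is a Lipschitz function. Stop the resulting martingales $\mathsf M^i$ when $n_{2L}$ reaches $KL^2$. Since $d\langle\mathsf M^i\rangle\le C1_{\{|X^{N,i}|\le2L\}}dt$, the Burkholder--Davis--Gundy inequality gives
\[
E\sum_i|\mathsf M^i_t-\mathsf M^i_s|^4\le CL^2|t-s|^2 .
\]
The same holds for the backward martingales. We apply Kolmogorov's criterion in $\ell^4$. Outside an event whose probability tends to zero as $N\to\infty$ and then $L\to\infty$, we obtain $n_{2L}<KL^2$ on $[0,T]$ and
\[
|\phi(X^{N,i}_t)-\phi(X^{N,i}_s)|\le L^{3/4}|t-s|^{1/5}\qquad\text{for all $i$ and all }s,t\le T .
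\]
For large $L$, a particle that visits $B_{L/2}$ during $[0,T]$ must then stay in $B_L$ throughout. Its label is therefore at most $KL^2$, and its path obeys the H\"older bound.

It follows that $(\XX^N,\X^N)$ is tight. It also follows that every limit point $(\XX,\X)$ satisfies $\XX_t=\sum_i\delta_{X^i_t}$ for all $t$. The initial moduli are increasing, and they are distinct by Lemma \ref{l:42}. If $d=1$, the order is weakly preserved.

These properties determine $\X$ from $\XX$. If $d=2$, Lemma \ref{l:72} shows that the set of times at which two candidates for $X^i$ agree is open and closed. If $d=1$, the set of times at which two labelings agree is closed. Suppose that they agree at $t_0$, and choose a point $c$ that carries no particle at time $t_0$. No path crosses $c$ at times near $t_0$, so the order determines all positions on each side of $c$. Thus this set of times is also open. Hence the law of the limit point is unique.
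\end{proof}

\section{Proof of Proposition \ref{p:4}}\label{s:8}

We tie each particle to a distant partner. Let $x_1,\dots,x_{4N^2}$ be uniform on $(-N,N)^2$, let $z_1,\dots,z_{4N^2}$ be uniform on the unit disc, and let all of them be independent. With $e=(1,0)$, let $\mu^N$ be the law of
\[
\sum_i\big(\delta_{x_i}+\delta_{x_i+3Ne+z_i/N}\big).
\]
Let $\mu$ be the Poisson field of intensity one.

We check the hypotheses of \cite[Theorem 3.1]{KO}, using the labels of that paper. Conditions \As{A1} and \As{A3} are standard for $\mu$. Condition \As{A2} follows from \cite[Lemma 2.9]{KO}, since the ISDE has no drift. The labeled density of $\mu^N$ is bounded, compactly supported, and lower semi-continuous, which gives \As{B1} and \As{B2}. We start in equilibrium, so \As{B3} holds. For large $N$, the restriction of $\mu^N$ to $S_R$ is a binomial process. Its $m$-particle density is a constant that converges to the Poisson one. This is \As{B4}.

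Let $0\ne\phi\in C_0^\infty(\R^2)$, and put
\[
g=\sum_x\phi(x),\qquad f_N=\frac12\sum_x\big\{\phi(x)+\phi(x-3Ne)\big\}.
\]
Then $\|f_N-g\|_{L^2(\mu^N)}\to0$ and $\E^N(f_N)\to\frac12\E(g)$. The spectral theorem gives $E|f_N(\XX^N_t)-f_N(\XX^N_0)|^2\le2t\,\E^N(f_N)$. Hence
\[
\limsup_{N\to\infty}E|g(\XX^N_t)-g(\XX^N_0)|^2\le t\,\E(g).
\]
On the other hand, $E|g(\XX_t)-g(\XX_0)|^2=(2+o(1))\,t\,\E(g)$ as $t\to0$. By Fatou's lemma, $(\XX^N_0,\XX^N_t)$ does not converge in law to $(\XX_0,\XX_t)$ for small $t>0$. \qed

\section{Examples}\label{s:9}

We take $a=I$. Suppose that $\Theta_N=\sum_i\epsilon_N(x_i)$ with $\epsilon_N\to0$ locally uniformly. Then $\osc_R\Theta_N\le2k_R\sup_{S_R}|\epsilon_N|$. Since \As{L2} makes $k_R$ tight, \As{L1} follows.

\subsection{The sine, Airy, and Bessel random point fields}

Consider the density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_ie^{-NV(\lambda_i)}$ with $V$ continuous. Rescale by $\lambda=\theta+x/\ell_N$, and put
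\[
p_N(x)=\frac{NV'(\theta)}{\ell_N}x,\qquad
\epsilon_N(x)=N\big\{V(\theta+x/\ell_N)-V(\theta)\big\}-p_N(x).
\]
In the bulk, $\ell_N\asymp N$, and $\epsilon_N\to0$ as soon as $V$ is differentiable at $\theta$. At a soft edge, $\ell_N\asymp N^{2/3}$, and it suffices that $V$ be $C^2$ near $\theta$. At a hard edge with the additional weight $\lambda^\nu$, we have $\theta=0$ and $\ell_N\asymp N^2$, and a one-sided derivative suffices.

Thus each weak convergence theorem for these random point fields yields convergence of the full dynamics, and the limit depends only on the limit field. In particular, for $\beta=1,2,4$ and the potentials of \cite[Section 10.1]{KO}, the stationary solution of \eqref{:11} converges to that of \eqref{:12}. For all $\beta>0$, the static input is given by \cite{VV} in the Gaussian bulk (see also \cite{CL}), by \cite{RRV} at the soft edge, and by \cite{RR} at the hard edge. By Theorem \ref{t:2}, the upper and lower forms coincide for the sine$_\beta$ and Airy$_\beta$ fields, and for the Bessel fields with $\nu\ge0$, for every $\beta>0$.

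Our hypotheses do not cover hard edges with $-1<\nu<0$. They also exclude multicritical scalings in which $N/\ell_N^2$ does not tend to zero.

\subsection{The Ginibre field and planar Coulomb gases}

Consider the same ensemble on $\C$. Let $V$ be $C^2$ near $\theta$ with $\Delta V(\theta)>0$, and let $\ell_N=\sqrt{cN}$. Taylor's formula gives the form \eqref{:21} with $\kappa=\Delta V(\theta)/(4c)$, a quadratic $p_N$, and $\epsilon_N\to0$. For $\beta=2$, our theorems therefore apply to the bulk limits of \cite{AHM} and the boundary limits of \cite{HW}. For every $\beta>0$, they apply to each of the subsequential bulk limits constructed in \cite{AS}.

Finally, we treat the model of \cite{ACV}, which is the second example of \cite{KO}. With $\tau=\sum_i|z_i|^2$, its density is proportional to
\[
\prod_{i<j}|z_i-z_j|^2\exp\Big\{-s_0\tau+b\sum_i\re z_i^2-\gamma(\tau-NK_p)^2\Big\},
\]
where $s_0=N/(1-\omega^2)$, $b=\omega s_0$, $0\le\omega<1$, $\gamma\ge0$, and $K_p\in\R$. Under the bulk scaling $z=\theta+x/\sqrt{cN}$, it converges to the Ginibre field \cite[Proposition 1.1]{KO}. To check \As{L1}, we recenter the last term.

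Let $\mathbb Q_s$ be the ensemble with $\gamma=0$ and with $s>b$ in place of $s_0$. This is an elliptic Ginibre ensemble, whose partition function is a constant times $s^{N(N-1)/2}(s^2-b^2)^{-N^2/2}$. So the mean of $\tau$ is
\[
m(s)=\frac{N^2s}{s^2-b^2}-\frac{N(N-1)}{2s},
\]
and its variance is $-m'(s)$. The equation $s=s_0+2\gamma(m(s)-NK_p)$ has a unique solution $s_N>b$. The ratio $s_N/N$ converges to a limit $s_*>b/N$, so the variance at $s_N$ stays bounded.

With respect to $\mathbb Q_{s_N}$, the model has a density proportional to $e^{-\gamma(\tau-m(s_N))^2}$. By Jensen's inequality, this density is bounded uniformly in $N$. Hence $\tau-m(s_N)$ is tight. We obtain \eqref{:21} with $\kappa=s_*/c$ and
\[
\Theta_N=\gamma\big(\tau-m(s_N)\big)^2+\Big(\frac{s_N}{cN}-\kappa\Big)\sum_i|x_i|^2 .
\]
Moving the particles inside $S_R$ changes $\tau$ by $O(k_R/\sqrt N)$, so \As{L1} holds. Therefore the full $N$-particle dynamics of this model converge to the Ginibre interacting Brownian motion.

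\end{document}
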